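\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\risk}{\operatorname{risk}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Exact adaptive minimax estimation\\ of a sparse group of sparse vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimax risk of estimating $m$ normal mean vectors of length $n$ under simultaneous between- and within-vector sparsity is known up to constant factors. We determine it up to a factor $1+o(1)$ as $n\to\infty$, with no restriction on $m$. The result holds uniformly over all parameter classes that are closed under permuting the vectors, permuting the entries of a vector and shrinking entries. It thus covers $l_0$, strong and weak $l_p$-balls in the dense, sparse and super-sparse zones, as well as mixed-norm balls. One estimator, computable in nearly linear time, attains the exact constant on all these classes at once, up to a vanishing additive term. Explicit formulas show that the costs of finding and of estimating the nonzero vectors add up for exactly sparse vectors, whereas for dense vectors there is a phase transition.
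\end{abstract}

\section{Introduction}
Let the data consist of $m$ independent vectors
\begin{equation}\label{model}
y_j=\mu_j+z_j,\qquad z_j\sim\cN_n(0,I_n),\qquad j=1,\dots,m.
\end{equation}
Any other known noise level reduces to this one by rescaling. We wish to recover the $n\times m$ matrix $M=(\mu_1,\dots,\mu_m)$ under the loss $\|\hat M-M\|^2=\sum_j\|\hat\mu_j-\mu_j\|^2$, where $\|\cdot\|$ is the Euclidean norm. The minimax risk over a class $\cM$ is
$$R(\cM)=\inf_{\hat M}\sup_{M\in\cM}E\|\hat M-M\|^2 .$$
For $\Theta\subset\R^n$, $R(\Theta)$ denotes the minimax risk for a single vector.

Abramovich \& Grinshtein (2013) studied (\ref{model}) when only $m_0$ vectors, in unknown positions, may be nonzero (between-sparsity), and these lie in $l_0$, strong or weak $l_p$-balls $\Theta_1,\dots,\Theta_{m_0}$ (within-sparsity). Put $L=\ln(m/m_0)$. Their main theorem bounds the risk of a sparse group maximum a posteriori (MAP) estimator by
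\begin{equation}\label{AG}
C\max\Big\{\sum_{j=1}^{m_0}R(\Theta_j),\;m_0L\Big\},
\end{equation}
provided the balls are not super-sparse. They also showed that this order is optimal for $l_0$-balls and for sufficiently large $l_p$-balls.

In this paper we replace (\ref{AG}) by the asymptotic equality
$$
R(\cM)\sim\sum_{j=1}^{m_0}\max\{R(\Theta_j),U(\Theta_j,L)\},
$$
where $\sim$ means that the ratio tends to one. Here $U(\Theta,L)$, defined in Section \ref{sec:main} by a one-dimensional divergence, measures the largest energy that a vector of $\Theta$ can have while remaining hidden among $e^L$ noise vectors. The equality is a special case of a formula for all symmetric solid classes, and we construct an estimator that attains it without knowing the class. Two examples show what (\ref{AG}) leaves unresolved.

\medskip\noindent{\em Example 1. Exactly sparse vectors}. Let the $j$-th active vector have at most $h_j\ge1$ nonzero entries, where $\max_jh_j/n\to0$. Then
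$$
R(\cM)\sim 2m_0\ln(m/m_0)+2\sum_{j=1}^{m_0}h_j\ln(n/h_j),
$$
however $m$, $m_0$ and $n$ are related. The two costs are additive.

\medskip\noindent{\em Example 2. Unrestricted vectors}. Let $\Theta_j=\R^n$, and let $v(x)\ge0$ solve $v-\ln(1+v)=2x$. Then
$$
R(\cM)\sim m_0n\max\{1,v(L/n)\}.
$$
To first order, not knowing the positions costs nothing while $m/m_0\le(e/2)^{n/2}$. Beyond this point the risk is governed by the vectors that are missed.

\medskip
Later work on double sparsity has concentrated on rates. Klopp \& Tsybakov (2015) treated matrices with sparse rows. Cai, Zhang \& Zhou (2022) found the rate in doubly sparse regression and analysed the sparse group lasso. Li, Zhang \& Yin (2022) obtained rates over mixed $l_u(l_q)$-balls, $u,q\le1$, and Zhang {\em et al.} (2024) gave an adaptive rate-optimal procedure. In these papers the upper and lower bounds differ by at least a constant factor. Butucea {\em et al.} (2023) studied the related problem of selecting the nonzero vectors.

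Exact constants are available when there is one level of sparsity. For $m=1$ and $l_p$-balls they are due to Donoho {\em et al.} (1992), Donoho \& Johnstone (1994b), Johnstone (1994) and Zhang (2012). They are attained adaptively by false discovery rate thresholding on sparse balls (Abramovich {\em et al.}, 2006; Jiang \& Zhang, 2013), and by empirical Bayes rules on dense and moderately sparse balls (Jiang \& Zhang, 2009). For a wide class of symmetric norm balls, Neykov (2026) gives a fast estimator that is minimax up to logarithmic factors. Under between-sparsity alone, Donoho, Johnstone \& Montanari (2013) found the large-block limit for a fixed proportion of active blocks, which corresponds to bounded $L$ in Example 2. Brzyski {\em et al.} (2019) proved exact minimaxity of group SLOPE for estimating the norms of groups of bounded size. We know of no earlier exact result for the two levels together, even with known sparsity parameters.

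Section \ref{sec:est} constructs the estimator. Section \ref{sec:main} states the main theorems, and Section \ref{sec:ex} evaluates the constants for the standard balls. Section \ref{sec:rem} comments on the scope of the results, and the Appendix contains the proofs.

\section{Empirical Bayes sparse group MAP estimation}\label{sec:est}
We keep the upper level of the prior of Abramovich \& Grinshtein (2013). The number $k$ of active vectors has a truncated geometric prior proportional to $e^{-ak}$, and given $k$ the active set $J$ is uniform. The lower level has to be richer than theirs, because the constant in the dense zone depends on the whole distribution of the entries. We therefore let the entries of an active vector be i.i.d.\ from a law $H$ that is fitted to that vector, in the spirit of Robbins (1951) and Jiang \& Zhang (2009).

All tuning constants depend on $n$ alone:
$$
N=\max\{3,\lceil(\ln n)^{1/10}\rceil\},\qquad \alpha=1-2/N,\qquad a=N^8 .
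$$
Let $\phi$ be the standard normal density. For a law $H$ on $\R$ write $p_H=H*\phi$ and $\ell_H=\ln(p_H/\phi)$. Let $\cH$ consist of the laws
$$
H=(1-e^{-l})H_0+e^{-l}\cN(0,\gamma),\qquad l\in\{1,\dots,N^{12}\},\quad\gamma\in\{1,\dots,N\},
$$
where $H_0$ is symmetric and, under $H_0$, the absolute value takes values in $\{0,1/N,2/N,\dots,N\}$ with probabilities that are multiples of $N^{-4}$. The evidence that $\mu_j$ is active is
\begin{equation}\label{T}
T_j=\max_{H\in\cH}\sum_{i=1}^n\ell_H(y_{ij}).
\end{equation}
We temper the likelihood by the power $\alpha$, a device familiar from minimum complexity estimation (Barron \& Cover, 1991). The MAP rule then becomes
\begin{equation}\label{J}
\hat J\in\arg\max_{J\subseteq\{1,\dots,m\}}\Big\{\alpha\sum_{j\in J}T_j-\ln\binom m{|J|}-a|J|\Big\}.
\end{equation}

A selected vector is estimated by applying a scalar rule to each entry. The family $\cF$ of rules consists of
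\begin{itemize}
\item[a)] the zero function;
\item[b)] the soft thresholding functions $x\mapsto{\rm sign}(x)(|x|-t)_+$, $t=1,\dots,N^6$;
\item[c)] the functions $x\mapsto x+g(x)$, where $g$ is odd and continuous, vanishes outside $(-N,N)$, is linear between neighbouring points of $N^{-1}\mathbb Z$, and at these points takes values in $N^{-1}\mathbb Z\cap[-N,N]$.
\end{itemize}
All these rules are odd and $(1+2N^2)$-Lipschitz. Both $\ln|\cF|$ and $\ln|\cH|$ are $O(N^2\ln N)$, and so are at most $N^3$ for large $n$.

To choose a rule we use the sample cloning of aggregation theory (Nemirovski, 2000). Draw independent $z'_j\sim\cN_n(0,I_n)$ and form
$$y'_j=y_j+N^{-1/2}z'_j,\qquad y''_j=y_j-N^{1/2}z'_j .$$
These two vectors are independent and have mean $\mu_j$. With $s=(1+1/N)^{1/2}$, let $\tilde\mu_j$ be a point of $\{sf(y'_j/s):f\in\cF\}$ nearest to $y''_j$.

\medskip
\centerline{\bf Empirical Bayes sparse group MAP algorithm}
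{\em
\begin{enumerate}
\item Compute the statistics (\ref{T}) and sort them as $T_{(1)}\ge\dots\ge T_{(m)}$.
\item Find $\hat k\in\{0,\dots,m\}$ maximizing $\alpha\sum_{j\le k}T_{(j)}-\ln\binom mk-ak$. Let $\hat J$ index the $\hat k$ largest statistics.
\item Return $\hat\mu_j=\tilde\mu_j$ for $j\in\hat J$, and $\hat\mu_j=0$ otherwise.
\end{enumerate}}

From now on $\hat M$ denotes this estimator. It requires $mn^{1+o(1)}+O(m\ln m)$ operations. Its risk includes the expectation over the $z'_j$. By Jensen's inequality, averaging over the $z'_j$ gives a nonrandomized estimator with the same upper bounds.

\section{Exact adaptive minimaxity}\label{sec:main}
For $\theta\in\R^n$ let $G_\theta=(2n)^{-1}\sum_i(\delta_{\theta_i}+\delta_{-\theta_i})$ be its symmetrized empirical law. With independent $X\sim G_\theta$ and $Z\sim\cN(0,1)$, define
$$
b(\theta)=nE\{X-E(X\mid X+Z)\}^2,\qquad d(\theta)=n\KL(p_{G_\theta}\,\|\,\phi),
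$$
where $\KL$ is the Kullback--Leibler divergence. The first quantity measures how hard $\theta$ is to estimate, and the second how easy it is to detect. Write $u\preceq\theta$ if $|u_i|\le|\theta_i|$ for all $i$. For $L\ge0$ put
$$
B(\theta)=\sup_{u\preceq\theta}b(u),\qquad
U(\theta,L)=\sup\{\|u\|^2:u\preceq\theta,\ d(u)\le L\},
$$
$$
\Psi(\theta,L)=\max\{B(\theta),U(\theta,L)\}.
$$
Clearly $\Psi(\theta,L)\le\|\theta\|^2$. Arrange the columns of $M$ so that $\|\mu_{(1)}\|\ge\dots\ge\|\mu_{(m)}\|$, breaking ties by index, and set
\begin{equation}\label{rho}
\rho(M)=\sum_{j=1}^m\Psi\big(\mu_{(j)},\ln(m/j)\big).
\end{equation}

Our first result requires no sparsity assumption.

\begin{theorem}[general upper bound]\label{th:up}
There is a sequence $\eps_n\to0$ such that for all sufficiently large $n$, all $m\ge1$ and all $M\in\R^{n\times m}$,
$$
E\|\hat M-M\|^2\le(1+\eps_n)\rho(M)+e^{-\sqrt{\ln n}} .
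$$
\end{theorem}

Call a nonempty class $\cM\subseteq\R^{n\times m}$ {\em regular} if it is closed under permuting the columns, permuting the entries of any one column, and multiplying any entry by a number in $[-1,1]$. Convexity and boundedness are not required. The next theorem, which is our main result, shows that Theorem \ref{th:up} is sharp on every such class.

\begin{theorem}[exact minimax risk and adaptation]\label{th:main}
There is a sequence $\eps_n\to0$ such that for all sufficiently large $n$, all $m\ge1$ and all regular $\cM\subseteq\R^{n\times m}$,
\begin{equation}\label{exact}
(1-\eps_n)\sup_{M\in\cM}\rho(M)\le R(\cM)\le(1+\eps_n)\sup_{M\in\cM}\rho(M)
\end{equation}
and
\begin{equation}\label{adapt}
\sup_{M\in\cM}E\|\hat M-M\|^2\le(1+\eps_n)R(\cM)+e^{-\sqrt{\ln n}} .
\end{equation}
\end{theorem}

Some additive term in (\ref{adapt}) is unavoidable, since both $\{0\}$ and $\R^{n\times m}$ are regular. Other regular classes include the mixed balls $\{M:\sum_j\|\mu_j\|_q^u\le C\}$ of Li, Zhang \& Yin (2022), and the class of Cai, Zhang \& Zhou (2022), which bounds the number of active columns and the total number of nonzero entries.

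We now return to the setting of (\ref{AG}). Let $\Theta_1,\dots,\Theta_{m_0}\subseteq\R^n$ be regular in the sense of the case $m=1$, where $1\le m_0\le m$. Let $\cM(\Theta_1,\dots,\Theta_{m_0})$ consist of the matrices whose columns lie, after a permutation, in $\Theta_1,\dots,\Theta_{m_0},\{0\},\dots,\{0\}$. The sets, $m$ and $m_0$ may all depend on $n$. Write
$$
U(\Theta,L)=\sup\{\|\theta\|^2:\theta\in\Theta,\ d(\theta)\le L\},\qquad
\Psi(\Theta,L)=\sup_{\theta\in\Theta}\Psi(\theta,L).
$$

\begin{theorem}[exact risk under between- and within-sparsity]\label{th:group}
Let $n\to\infty$ and $L=\ln(m/m_0)$. Suppose that either $m_0^{-1}\sum_jR(\Theta_j)\to\infty$ or all $\Theta_j$ coincide. Then
$$
R\big(\cM(\Theta_1,\dots,\Theta_{m_0})\big)\sim\sum_{j=1}^{m_0}\Psi(\Theta_j,L)\sim\sum_{j=1}^{m_0}\max\{R(\Theta_j),U(\Theta_j,L)\}.
$$
If this quantity is bounded away from zero, the maximal risk of $\hat M$ is asymptotically equal to it.
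\end{theorem}

The balls allowed in (\ref{AG}) have $R(\Theta_j)$ at least of order $\ln n$, so they all satisfy the first condition. Theorem \ref{th:group} also admits super-sparse balls, and it needs no relation between their radii and $m/m_0$.

\section{Explicit constants}\label{sec:ex}
By Theorem \ref{th:group} it remains to evaluate $\Psi(\Theta,L)$, the risk per active vector. We use the standardized balls
$$
l_0[\eta]=\{\theta:\|\theta\|_0\le\eta n\},\quad
l_p[\eta]=\Big\{\theta:\sum_i|\theta_i|^p\le n\eta^p\Big\},\quad
m_p[\eta]=\{\theta:|\theta|_{(i)}\le\eta(n/i)^{1/p}\ \forall i\},
$$
where $p>0$ is fixed and $|\theta|_{(1)}\ge\dots\ge|\theta|_{(n)}$. Put $r=n^{1/p}\eta$. For $\theta\ne0$ define
\begin{equation}\label{lam}
\lambda(\theta)=\min\Big\{\lambda\ge1:\sum_i\min(\theta_i^2,\lambda^2)\ge n\lambda e^{-\lambda^2/2}\Big\},\qquad
S(\theta)=\sum_i\min\{\theta_i^2,\lambda(\theta)^2\},
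\end{equation}
and let $S(0)=0$. In both corollaries $L=L_n\ge0$ is arbitrary.

\begin{corollary}[sparse and super-sparse vectors]\label{cor:sp}
If $\Theta\subset\R^n$ is regular and $R(\Theta)=o(n)$, then
\begin{equation}\label{sp}
\Psi(\Theta,L)\sim\sup_{\theta\in\Theta}\min\{\|\theta\|^2,\,S(\theta)+2L\}.
\end{equation}
This applies to all the balls above when $\eta\to0$. For these balls,
\begin{equation}\label{sp2}
\Psi(\Theta,L)\sim\min\Big\{\sup_{\theta\in\Theta}\|\theta\|^2,\;R(\Theta)+2L\Big\},
\end{equation}
where for strong balls with $0<p<2$ we assume in (\ref{sp2}) that $r^2\le\ln n$ or $r^2/\ln n\to\infty$.
\end{corollary}

\begin{corollary}[dense vectors]\label{cor:de}
Fix $\eta\in(0,\infty]$, with $l_2[\infty]=\R^n$, and let $v(\cdot)$ be as in Example 2. Then
$$
\Psi(l_2[\eta],L)\sim n\max\Big\{\frac1{1+\eta^{-2}},\;\min\big(\eta^2,v(L/n)\big)\Big\}.
$$
\end{corollary}

For $\eta\to0$ the following single-vector risks are known; see Jiang \& Zhang (2013, Section 2.4) and the references there. If $h=\lfloor n\eta\rfloor\ge1$, then $R(l_0[\eta])\sim2h\ln(n/h)$. If $0<p<2$ and $r^2/\ln n\to\infty$, then
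\begin{equation}\label{DJ}
R(l_p[\eta])\sim r^p\tau^{2-p},\qquad R(m_p[\eta])\sim\frac2{2-p}\,r^p\tau^{2-p},\qquad \tau^2=2\ln\eta^{-p}.
\end{equation}
Substituting them in (\ref{sp2}) gives the sparse entries of Table \ref{tab}. Its first and last lines yield Examples 1 and 2.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
$\Theta$ & Zone & Risk per active vector\\
\hline
$l_0[\eta]$ & $\eta\to0$, $h\ge1$ & $2h\ln(n/h)+2L$\\
$l_p[\eta]$, $0<p<2$ & $\eta\to0$, $r^2/\ln n\to\infty$ & $\min\{r^2,\ r^p\tau^{2-p}+2L\}$\\
$m_p[\eta]$, $0<p<2$ & $\eta\to0$, $r^2/\ln n\to\infty$ & $\min\{\zeta(2/p)r^2,\ \frac2{2-p}r^p\tau^{2-p}+2L\}$\\
$l_p[\eta]$, $0<p<2$ & $r^2\le\ln n$ & $r^2$\\
$l_p[\eta]$, $p\ge2$ & $\eta\to0$ & $n\eta^2$\\
$\R^n$ & dense & $n\max\{1,v(L/n)\}$\\
\hline
\end{tabular}
\caption{Asymptotically exact values of $R(\cM(\Theta,\dots,\Theta))/m_0$. Here $\zeta$ is the Riemann zeta function.}\label{tab}
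\end{table}

\section{Concluding remarks}\label{sec:rem}
We have found the first-order minimax risk in (\ref{model}) for every regular class, and shown that adapting to the class costs nothing to this order. Roughly speaking, an active vector is either found, and then costs at most its single-vector minimax risk, or missed, and then costs at most $U$. The least favourable configuration takes the more expensive option for each vector.

The results are asymptotic in $n$, although uniform in everything else, and the noise level is assumed known. One step uses compactness, so we obtain no rate for $\eps_n$. The tuning constants were chosen to keep the proofs short, and we make no claim about the numerical performance of $\hat M$ for moderate $n$.

\section*{Appendix}
Limits are taken as $n\to\infty$, inequalities are claimed for large $n$, and $C$ denotes absolute constants. Note that $N^{10}\ge\ln n$ and $N^{10}\sim\ln n$. We write $z\sim\cN_n(0,I_n)$ and $\risk(f,\theta)=E\|f(\theta+z)-\theta\|^2$. Since the rules in $\cF$ are odd,
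\begin{equation}\label{br}
b(\theta)\le\risk(f,\theta),\qquad f\in\cF .
\end{equation}

Call a sequence of nonzero vectors $\theta\in\R^n$ {\em sparse} if $\lambda(\theta)\to\infty$, and {\em dense} if $\lambda(\theta)$ is bounded. By (\ref{lam}), a sparse sequence eventually has $S(\theta)=n\lambda e^{-\lambda^2/2}$ with $\lambda=\lambda(\theta)$. A dense sequence has
\begin{equation}\label{dense}
\liminf n^{-1}\sum_i\min(\theta_i^2,1)>0 .
\end{equation}
Every sequence of nonzero vectors has a subsequence of one of these two kinds. To prove an asymptotic bound uniformly, it is enough to show that every sequence of parameters, indexed by any infinite set of $n$, has a subsequence along which the bound holds. We use this repeatedly. The case $\theta=0$ is always trivial.

\subsection*{Auxiliary results}
Let $X\sim\nu$ be a random vector with $E\|X\|^2<\infty$, and let $Z$ be an independent standard normal vector. Put
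$$
\mmse(\nu,t)=E\|X-E(X\mid\sqrt tX+Z)\|^2,\qquad K(\nu,t)=\KL\big({\rm law}(\sqrt tX+Z)\,\|\,{\rm law}(Z)\big),
$$
and omit $t$ when $t=1$. The function $\mmse(\nu,\cdot)$ is nonincreasing. The I-MMSE identity of Guo, Shamai \& Verd\'u (2005) is equivalent to
\begin{equation}\label{immse}
K(\nu,t)=\frac12\int_0^t\{E\|X\|^2-\mmse(\nu,t')\}\,dt' .
\end{equation}
In particular $d(\theta)\le\|\theta\|^2/2$. For $t=1-\eps\in(0,1)$, monotonicity gives
\begin{equation}\label{sand}
\frac\eps2\{E\|X\|^2-\mmse(\nu,t)\}\le K(\nu)-K(\nu,t)\le\frac\eps2\{E\|X\|^2-\mmse(\nu)\}.
\end{equation}
Hence the Bayes risk of the prior ${\rm law}(\sqrt tX)$ satisfies
\begin{equation}\label{bayes}
t\,\mmse(\nu,t)\ge(1-\eps)E\|X\|^2-\frac2\eps\{K(\nu)-K(\nu,t)\}\ge(1-\eps)E\|X\|^2-\frac2\eps K(\nu).
\end{equation}
This way of passing from a small divergence to a large Bayes risk is taken from work on all-or-nothing phenomena (Reeves, Xu \& Zadik, 2019; Niles-Weed \& Zadik, 2020).

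For an arbitrary law $G$ on $\R$, the Bayes risk $\mmse(G)$ is concave in $G$, being an infimum of linear functionals. It is also weakly continuous. Indeed, Brown's identity gives $\mmse(G)=1-\int(p_G')^2/p_G$, and the integrand at $y$ is at most $\int(y-x)^2\phi(y-x)\,dG(x)$. Both functions converge pointwise when $G$ converges weakly, and the second always integrates to one. So the generalized dominated convergence theorem applies.

\begin{lemma}\label{l:stab}
For $\eps\in(0,1)$, $L,x\ge0$ and $u\preceq\theta$,
\begin{align}
(1-\eps)\|u\|^2&\le\Psi(\theta,L)+2(d(u)-L)_+/\eps,\label{st1}\\
(1-\eps)\Psi(\theta,L+x)&\le\Psi(\theta,L)+2x/\eps.\label{st2}
\end{align}
\end{lemma}
\begin{proof}
Let $u'=\sqrt{1-\eps}\,u$. If $d(u')\le L$, then $\|u'\|^2\le U(\theta,L)$. Otherwise (\ref{bayes}) with $\nu=G_u$ gives
$$B(\theta)\ge b(u')\ge(1-\eps)\|u\|^2-2(d(u)-L)/\eps .$$
This proves (\ref{st1}). Taking the supremum over $u$ with $d(u)\le L+x$ gives (\ref{st2}).
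\end{proof}

\begin{lemma}\label{l:sp}
Let $\theta$ be a sparse sequence, $\lambda=\lambda(\theta)$ and $S=S(\theta)$. Uniformly over $u\preceq\theta$,
\begin{equation}\label{dsp}
-o(\|u\|^2+S)\le d(u)-\frac12\sum_i(u_i^2-\lambda^2)_+\le o(\|u\|^2).
\end{equation}
Moreover, $B(\theta)\sim S$ and $\min_{f\in\cF}\risk(f,\theta)\le(1+o(1))S$.
\end{lemma}
\begin{proof}
{\em Upper bound in (\ref{dsp})}. Let $X\sim G_u$ and $\ell=\ell_{G_u}$. Then $e^{\ell(y)}=E\{\cosh(Xy)e^{-X^2/2}\}$ and $E\min(X^2,1)\le S/n=\lambda e^{-\lambda^2/2}$. For all real $x,y$,
$$
1-\min(x^2,1)\le\cosh(xy)e^{-x^2/2}\le1+\min(x^2,1)e^{y^2/2}.
$$
For the right inequality use $|xy|-x^2/2\le y^2/2$ if $|x|\ge1$, and $\cosh(xy)\le1+x^2\cosh y$ if $|x|<1$. Consequently
\begin{equation}\label{ell}
1-\lambda e^{-\lambda^2/2}\le e^{\ell(y)}\le1+\lambda e^{(y^2-\lambda^2)/2}.
\end{equation}
We have $d(u)=\sum_i\bar\ell(u_i)$, where $\bar\ell(x)=E\ell(x+Z)$ is even, and $\bar\ell(0)\le0$ by Jensen's inequality.

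Let $|x|\le\lambda/2$. By (\ref{ell}), $|\ell(x+Z)|$ is at most $2\lambda e^{-7\lambda^2/32}$ when $|Z|\le\lambda/4$, and at most $1+5Z^2$ otherwise. Thus $E\ell^2(x+Z)\to0$ uniformly, and so does $\bar\ell''(x)=E\{(Z^2-1)\ell(x+Z)\}$. It follows that $\bar\ell(x)\le o(1)x^2$ on this range.

Let $|x|>\lambda/2$. Since $\ell(y)\le\ln(2\lambda)+(y^2-\lambda^2)_+/2$,
$$\bar\ell(x)\le\tfrac12(x^2-\lambda^2)_++|x|+\tfrac12+\ln(2\lambda)=\tfrac12(x^2-\lambda^2)_++o(1)x^2 .$$
Summing over the entries of $u$ proves the upper bound.

{\em Lower bound in (\ref{dsp})}. Take $H=(1-\xi)\delta_0+\xi\cN(0,\gamma)$ with $\xi=e^{-\lceil\lambda^2/2\rceil}$ and $\gamma=\min(N,\lceil\lambda\rceil)$. Then
$$
\ell_H(y)\ge\max\Big\{-2\xi,\ \frac{\gamma y^2}{2(1+\gamma)}-\frac{\lambda^2}2-1-\frac12\ln(1+\gamma)\Big\}.
$$
Use the second bound on $I=\{i:|u_i|>\lambda\}$ and the first elsewhere. As $|I|\le\|u\|^2/\lambda^2$ and $n\xi\le S/\lambda$,
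\begin{equation}\label{Tsp}
\sum_i\ell_H(u_i+z_i)\ge\frac12\sum_i(u_i^2-\lambda^2)_+-\Big(\frac1{2\gamma}+\frac{1+\ln(1+\gamma)}{\lambda^2}\Big)\|u\|^2-\frac{2S}\lambda+\frac\gamma{1+\gamma}\sum_{i\in I}u_iz_i .
\end{equation}
The coefficient of $\|u\|^2$ tends to zero. Now take expectations and note that for symmetric $H$,
\begin{equation}\label{gibbs}
E\sum_i\ell_H(u_i+z_i)=d(u)-n\KL(p_{G_u}\,\|\,p_H)\le d(u).
\end{equation}

{\em The remaining claims}. Let $u^\circ_i=\min(|\theta_i|,\lambda)$. Then $\|u^\circ\|^2=S$, and $d(u^\circ)=o(S)$ by (\ref{dsp}). For fixed $\eps$, (\ref{bayes}) gives
\begin{equation}\label{ucirc}
b(\sqrt{1-\eps}\,u^\circ)\ge(1-\eps-o(1))S,
\end{equation}
so $B(\theta)\ge(1-o(1))S$.

Soft thresholding at level $t$ has risk at most $e^{-t^2/2}+\min(x^2,1+t^2)$ at a scalar mean $x$ (Donoho \& Johnstone, 1994a; Johnstone, 2019, Chapter 8). If $\lambda\le N^6$, the level $t=\lceil\lambda\rceil$ is available in $\cF$. At every $u\preceq\theta$ its risk is at most $S/\lambda+S(1+t^2)/\lambda^2=(1+o(1))S$. If $\lambda>N^6$, then $S=n\lambda e^{-\lambda^2/2}<1$. In that case $\|\theta\|^2=S$, and the zero rule has risk at most $S$ at every $u\preceq\theta$. Together with (\ref{br}), this completes the proof.
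\end{proof}

If $0<\|\theta\|^2\le\ln n$, then (\ref{lam}) forces $\lambda(\theta)^2\ge2\ln(n/\ln n)\ge\ln n$, so $S(\theta)=\|\theta\|^2$. Lemma \ref{l:sp} and the monotonicity of $B$ under $\preceq$ therefore give, uniformly in $\theta$ and $L$,
\begin{equation}\label{weak}
\Psi(\theta,L)\ge B(\theta)\ge(1-o(1))\min(\|\theta\|^2,\ln n).
\end{equation}

\begin{lemma}\label{l:B}
(a) A dense sequence satisfies $\liminf B(\theta)/n>0$.

(b) Uniformly in $\theta\in\R^n$, $\min_{f\in\cF}\risk(f,\theta)\le(1+o(1))B(\theta)$.

(c) For every sequence $\theta$ and every $\eps\in(0,1)$, there are a subsequence and vectors $u\preceq\theta$ along it such that $b(u)\ge(1-\eps)B(\theta)$ and $\|u\|^2=O(B(\theta))$.
\end{lemma}
\begin{proof}
(a) Take $u_i=\min(|\theta_i|,1)$. By (\ref{dense}), every weak limit of $G_u$ is nondegenerate and so has positive Bayes risk. Weak continuity gives the claim.

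For sparse sequences, (b) and (c) follow from Lemma \ref{l:sp} and (\ref{ucirc}). For dense sequences we prove the following statement. Given any sequence $\vartheta\in\R^n$ and $\delta>0$, there are a constant $c$ and a subsequence along which
\begin{equation}\label{claim}
\risk(f,\vartheta)\le b(u)+\delta n\quad\text{for some } f\in\cF\text{ and some }u\preceq\vartheta\text{ with }\|u\|_\infty\le c .
\end{equation}
In view of (a), taking $\vartheta=\theta$ and $\delta$ small gives (b). Taking $\vartheta\preceq\theta$ with $b(\vartheta)\ge B(\theta)-1$ and using (\ref{br}) gives (c).

To prove (\ref{claim}), pass to a subsequence along which $G_\vartheta$ converges weakly to a law $G$ on $[-\infty,\infty]$. Let $w=G\{\pm\infty\}$, and let $G_0$ be $G$ conditioned on $\R$. Here and below, a law conditioned on a null set is taken to be $\delta_0$. Put
$$\beta=(1-w)\mmse(G_0)+w .$$
The Bayes rule for $G_0$ is $y+g_0(y)$, where $g_0(y)=-E(Z\mid X+Z=y)$ is odd and lies in $L^2(p_{G_0})$. Choose an odd, continuous, compactly supported $g$ with $\int(g-g_0)^2p_{G_0}\le\delta/3$. The risk function $x\mapsto E\{Z+g(x+Z)\}^2$ is even, is continuous on $[-\infty,\infty]$, and equals one at $\pm\infty$. Also, $g$ is a uniform limit of functions of the type used in part c) of the definition of $\cF$. Hence
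$$\limsup n^{-1}\min_{f\in\cF}\risk(f,\vartheta)\le\beta+\delta/3 .$$

Next take $c>0$ with $G\{\pm c\}=0$. Let $w_c=G(|x|>c)$ and let $G_c$ be $G$ conditioned on $[-c,c]$. Let $\Pi_c$ have density $c^{-1}\cos^2(\pi x/(2c))$ on $[-c,c]$, as in Bickel (1981). Its Fisher information is $\pi^2/c^2$, so the van Trees inequality gives $\mmse(\Pi_c)\ge(1+\pi^2/c^2)^{-1}$.

If $q$ entries of $\vartheta$ exceed $c$ in absolute value, replace them by the quantiles of $\Pi_c$ of orders $i/(q+1)$, $i=1,\dots,q$. The resulting vector $u$ satisfies $u\preceq\vartheta$, $\|u\|_\infty\le c$ and $G_u\to(1-w_c)G_c+w_c\Pi_c$. By continuity and concavity,
$$\lim b(u)/n\ge(1-w_c)\mmse(G_c)+w_c(1+\pi^2/c^2)^{-1}.$$
The right side tends to $\beta$ as $c\to\infty$, so it exceeds $\beta-\delta/3$ for some $c$. This proves (\ref{claim}).
\end{proof}

\subsection*{Proof of Theorem \ref{th:up}}
We need one lemma on the loss of $\tilde\mu_j$ and one on the size of $T_j$.

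\begin{lemma}\label{l:loss}
There are independent random variables $W_j\ge0$, with $W_j$ a function of $(y_j,z_j')$ and $\mu_j$, such that $Ee^{W_j}\le2$ and
$$\|\tilde\mu_j-\mu_j\|^2\le(1+o(1))B(\mu_j)+CN^5W_j .$$
The $o(1)$ term is deterministic and uniform in $\mu_j$.
\end{lemma}
\begin{proof}
Drop the index $j$ and write $c_f=sf(y'/s)$. Let $c_*$ be the candidate whose rule minimizes $\risk(f,\mu/s)$. Since $y'/s\sim\cN_n(\mu/s,I_n)$ and $\mu/s\preceq\mu$, Lemma \ref{l:B}(b) gives $E\|c_*-\mu\|^2\le(1+o(1))B(\mu)$. Put
$$
V_1=(\|c_*-\mu\|-E\|c_*-\mu\|)_+,\qquad V_2=\max_{f\in\cF}\frac{\langle y''-\mu,c_f-c_*\rangle}{\|c_f-c_*\|},
$$
with $0/0=0$, so that $V_2\ge0$. Gaussian concentration for Lipschitz functions applies to $V_1$. Given $y'$, $V_2$ is a maximum of at most $e^{N^3}$ centred normal variables with variances at most $1+N$. Therefore
$$P\{V_1+2V_2>CN^2(1+x)\}\le2e^{-x^2},\qquad x\ge0 .$$
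So $W=(V_1+2V_2)^2/(C'N^4)$ satisfies $Ee^W\le2$ for a large absolute constant $C'$.

The definition of $\tilde\mu$ yields
$$\|\tilde\mu-\mu\|^2-\|c_*-\mu\|^2\le2\langle y''-\mu,\tilde\mu-c_*\rangle\le2V_2(\|\tilde\mu-\mu\|+\|c_*-\mu\|).$$
Hence $\|\tilde\mu-\mu\|\le E\|c_*-\mu\|+V_1+2V_2$. Square this and use $(x+x')^2\le(1+1/N)x^2+(1+N)x'^2$.
\end{proof}

\begin{lemma}\label{l:power}
Fix $\delta>0$. For all large $n$ and all $\theta$ with $\|\theta\|^2\ge\ln n$, the statistic $T$ in (\ref{T}) computed from $\theta+z$ satisfies
$$E\big(d(\theta)-\delta\|\theta\|^2-T\big)_+\le N^3 .$$
\end{lemma}
\begin{proof}
Along a sparse or dense sequence we find a random variable $T_0\le T$ with
$$ET_0\ge d(\theta)-o(\|\theta\|^2),\qquad {\rm Var}\,T_0=O(N^2\|\theta\|^2).$$
This suffices: the inequality $(x-t)_+\le x^2/(4t)$ with $x=ET_0-T_0$ and $t=\delta\|\theta\|^2/2$ then bounds the expectation by $O(N^2)$.

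{\em Case 1: sparse sequences}. Since $\|\theta\|^2\ge1$, we have $\lambda(\theta)\le N^6$, as shown in the proof of Lemma \ref{l:sp}. So the law $H$ in (\ref{Tsp}) belongs to $\cH$. Let $T_0$ be the right side of (\ref{Tsp}) with $u=\theta$. Its variance is at most $\|\theta\|^2$. Its mean is as required, by the upper bound in (\ref{dsp}) and $S\le\|\theta\|^2$.

{\em Case 2: dense sequences}. Here $n=O(\|\theta\|^2)$. Write $G_\theta=(1-w)G_0+wG_1$, where $G_0$ and $G_1$ are the conditional laws on $|x|\le N$ and $|x|>N$. Then $w\le\|\theta\|^2/(nN^2)$.

Obtain $G_0'$ from $G_0$ by rounding towards zero to the grid $N^{-1}\mathbb Z$. There is an admissible $H_0\ge(1-1/N)G_0'$. To construct it, multiply the $N^2+1$ probabilities of the absolute value by $1-1/N$ and round them up to multiples of $N^{-4}$. Their sum is at most one, and the remaining mass is placed at zero.

Take $H=(1-e^{-N})H_0+e^{-N}\cN(0,N)$ and $T_0=\sum_i\ell_H(\theta_i+z_i)$. By convexity of the divergence,
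$$
\KL(p_{G_0}\|p_{H_0})\le-\ln\Big(1-\frac1N\Big)+\frac1{2N^2},\qquad
w\KL(p_{G_1}\|p_{\cN(0,N)})\le\frac w2\ln(1+N)+\frac{\|\theta\|^2}{2nN}.
$$
By the log-sum inequality, $\KL(p_{G_\theta}\|p_H)$ is at most the sum of these two bounds and $wN-\ln(1-e^{-N})$. Thus (\ref{gibbs}) gives $ET_0\ge d(\theta)-C(n+\|\theta\|^2)/N$.

Finally, $\ell_H'(y)$ is the posterior mean under $H$, so $|\ell'_H(y)|\le N+|y|$. The Gaussian Poincar\'e inequality gives ${\rm Var}\,T_0\le C(N^2n+\|\theta\|^2)$.
\end{proof}

We now prove the theorem. Label the columns as in (\ref{rho}). Put $L_j=\ln(m/j)$, $\Psi_j=\Psi(\mu_j,L_j)$, $\rho=\rho(M)$ and
$$k=\#\{j:\|\mu_j\|^2>N^6\},\qquad k_1=\#\{j:\|\mu_j\|^2>\ln n\}.$$
By (\ref{weak}),
\begin{equation}\label{kk}
kN^6\le2\rho,\qquad k_1\ln n\le2\rho .
\end{equation}
All estimates below are uniform in $m$ and $M$. We use twice the fact that $\binom m{i+q}/\binom mi$ is nonincreasing in $i$.

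\medskip\noindent I. {\em Selected vectors}.

Let $j>k$, and let $\Lambda_j=\exp(\langle\mu_j,y_j\rangle-\|\mu_j\|^2/2)$. The mean of $e^{T_j}/\Lambda_j$ equals the mean of $e^{T_j}$ under pure noise, which is at most $|\cH|$. H\"older's inequality with exponents $1/\alpha$, $N$, $N$ gives
\begin{equation}\label{hold}
Ee^{\alpha T_j+W_j/N}\le|\cH|^\alpha\,(E\Lambda_j^{N-2})^{1/N}\,2^{1/N}\le2|\cH|e^{N\|\mu_j\|^2/2}\le e^{N^7}.
\end{equation}
Let $J_+=\hat J\setminus\{1,\dots,k\}$. If $|J_+|=q$, comparing $\hat J$ with $\hat J\setminus J_+$ in (\ref{J}) shows that
$$\alpha\sum_{j\in J_+}T_j\ge aq+\ln\Big\{\binom m{k+q}\Big/\binom mk\Big\}.$$
Sum over the possible values of $J_+$, and use independence and (\ref{hold}). With $x=e^{N^7-a}$ we get
$$
E\exp\Big(\frac1N\sum_{j\in J_+}W_j\Big)\le\sum_{q=0}^{m-k}\binom{m-k}q\frac{\binom mk}{\binom m{k+q}}x^q=\sum_{q=0}^{m-k}\binom{k+q}qx^q\le(1-x)^{-k-1}.
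$$
By Jensen's inequality, $E\sum_{j\in J_+}W_j\le2N(k+1)x$, and $EW_j\le1$ for each $j$. Hence, by (\ref{kk}),
$$
CN^5E\sum_{j\in\hat J}W_j\le CN^5k+2CN^6(k+1)x\le o(\rho)+e^{-\sqrt{\ln n}} .
$$
Lemma \ref{l:loss} now gives
\begin{equation}\label{sel}
E\sum_{j\in\hat J}\|\hat\mu_j-\mu_j\|^2\le E\sum_{j\in\hat J}\Psi_j+o(\rho)+e^{-\sqrt{\ln n}} .
\end{equation}

\medskip\noindent II. {\em Rejected vectors}.

The loss on a rejected vector is $\|\mu_j\|^2$. For $j>k_1$ this is at most $(1+o(1))\Psi_j$, by (\ref{weak}). It remains to treat $J_-=\{1,\dots,k_1\}\setminus\hat J$, and we may assume $k_1\ge1$.

Let $J'=\{j\in J_-:d(\mu_j)>L_j\}$ and $q=|J'|$. Compare $\hat J$ with $\hat J\cup J'$ in (\ref{J}). Since $k_1^q/q!\le e^{k_1}$,
\begin{equation}\label{miss}
\alpha\sum_{j\in J'}T_j\le aq+\ln\binom mq\le aq+q\ln\frac m{k_1}+k_1\le\sum_{j\in J'}L_j+(a+1)k_1 .
\end{equation}
Fix $\eps\in(0,1/4)$ and put $\Delta_j=(d(\mu_j)-\eps^2\|\mu_j\|^2-T_j)_+$. As $d(\mu_j)\le\|\mu_j\|^2/2$,
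$$d(\mu_j)-\alpha T_j\le(\eps^2+1/N)\|\mu_j\|^2+\Delta_j .$$
Combining this with (\ref{miss}), we obtain
$$
\sum_{j\in J_-}(d(\mu_j)-L_j)_+\le(\eps^2+1/N)\sum_{j\in J_-}\|\mu_j\|^2+\sum_{j\le k_1}\Delta_j+(a+1)k_1 .
$$
Now sum (\ref{st1}), with $u=\theta=\mu_j$, over $j\in J_-$. Once $N\ge2/\eps^2$, this gives
$$
(1-4\eps)\sum_{j\in J_-}\|\mu_j\|^2\le\sum_{j\in J_-}\Psi_j+\frac2\eps\Big\{\sum_{j\le k_1}\Delta_j+(a+1)k_1\Big\}.
$$
By Lemma \ref{l:power} and (\ref{kk}), the last term has mean $O(k_1N^8)=o(\rho)$. Therefore
\begin{equation}\label{rej}
E\sum_{j\notin\hat J}\|\mu_j\|^2\le(1-4\eps)^{-1}E\sum_{j\notin\hat J}\Psi_j+o(\rho).
\end{equation}
Add (\ref{sel}) and (\ref{rej}), and recall that $\sum_j\Psi_j=\rho$. Since $\eps$ is arbitrary, the theorem follows. \hfill$\Box$

\subsection*{Proof of Theorem \ref{th:main}}
The quantities $b$ and $d$ refer to i.i.d.\ priors, which need not be supported in the class. We use instead the law $\nu_u$ of a uniformly random signed permutation of $u$. Such mixtures have been compared with their i.i.d.\ versions by Greenshtein \& Ritov (2009), Han \& Niles-Weed (2024) and Liang \& Han (2025). We need a bound in terms of $\|u\|$ alone, and prove it directly.

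\begin{lemma}\label{l:perm}
For all $n$ and $u\in\R^n$, $\ 0\le K(\nu_u)-d(u)\le1+2\|u\|^{4/3}$.
\end{lemma}
\begin{proof}
Let $P=\nu_u*\cN_n(0,I_n)$, and let $Q$ be the product of its marginals, each of which has density $p_{G_u}$. Then $K(\nu_u)-d(u)=\KL(P\|Q)\ge0$.

Assume $u_1\ge\dots\ge u_n\ge0$ and $u\ne0$. The mean vector under $Q$ is generated by drawing $n$ indices uniformly with replacement and attaching random signs. For $1\le h\le n$, the event that each of $1,\dots,h$ is drawn exactly once has probability
$$\frac{n!}{(n-h)!}\,\frac{(n-h)^{n-h}}{n^n}\ge e^{-h},$$
because consecutive terms of the sequence $i!/i^i$ have ratio at least $1/e$. If $Q'$ denotes $Q$ conditioned on this event, then $Q\ge e^{-h}Q'$, and so $\KL(P\|Q)\le h+\KL(P\|Q')$.

Under $Q'$ the mean is a uniform signed permutation of a random vector $u^*$. This vector consists of $u_1,\dots,u_h$, followed by a decreasingly sorted sample of size $n-h$ drawn with replacement from $u_{h+1},\dots,u_n$. Use the same signed permutation under $P$ and $Q'$. Joint convexity of the divergence gives $\KL(P\|Q')\le E\|u-u^*\|^2/2$.

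Let $q(t)=\#\{i>h:u_i^2>t\}$, and define $q^*(t)$ in the same way from $u^*$. Both vectors are sorted and nonnegative, so
$$\|u-u^*\|^2\le\sum_{i>h}|u_i^2-u_i^{*2}|=\int_0^\infty|q(t)-q^*(t)|\,dt .$$
The variable $q^*(t)$ is binomial with mean $q(t)$. Also $q(t)+h=\#\{i:u_i^2>t\}$ whenever $q(t)>0$. Hence
$$E|q(t)-q^*(t)|\le\sqrt{q(t)}\le\frac{\#\{i:u_i^2>t\}}{2\sqrt h}.$$
Integrating gives $\KL(P\|Q)\le h+\|u\|^2/(4\sqrt h)$, where the second term is absent if $h=n$. Take $h=\min(n,\lceil\|u\|^{4/3}\rceil)$.
\end{proof}

For an integer $q\ge1$, let $\nu_{u,q}$ be the prior on $\R^{n\times q}$ that puts a draw from $\nu_u$ in a uniformly chosen column and zeros elsewhere.

\begin{lemma}\label{l:block}
Uniformly in $\theta\in\R^n$ and $q\ge1$,
$$\sup_{u\preceq\theta}\mmse(\nu_{u,q})\ge(1-o(1))\Psi(\theta,\ln q).$$
\end{lemma}
\begin{proof}
Revealing the chosen column shows that $\mmse(\nu_{u,q})\ge\mmse(\nu_u)$. Fix $\eps\in(0,1)$, and let $t=1-\eps$ and $\Psi=\Psi(\theta,\ln q)$. If $\|\theta\|\to\infty$, then $\Psi\to\infty$ by (\ref{weak}). After passing to a subsequence we are therefore in one of three cases.

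{\em Case 1: $\|\theta\|$ is bounded}. Let $X,X'$ be independent draws from $\nu_\theta$, and let $V=\langle X,X'\rangle$. The likelihood ratio of $X+z$ to $z$ is at least $e^{-\|\theta\|^2/2}$, by Jensen's inequality. Insert this bound in the denominator of Bayes' formula. Since $V$ is symmetric, $|V|\le\|\theta\|^2$ and $EV^2=\|\theta\|^4/n$,
$$
E\|E(X\mid X+z)\|^2\le e^{\|\theta\|^2/2}E(Ve^V)=e^{\|\theta\|^2/2}E(V\sinh V)\le e^{3\|\theta\|^2/2}\|\theta\|^4/n .
$$
Thus $\mmse(\nu_\theta)\ge(1-o(1))\|\theta\|^2\ge(1-o(1))\Psi$.

{\em Case 2: $\Psi=B(\theta)\to\infty$}. Take $u$ from Lemma \ref{l:B}(c), so that $1+2\|u\|^{4/3}=o(\Psi)$. Apply (\ref{sand}) to $\nu_u$, then Lemma \ref{l:perm} to $u$ and $\sqrt tu$, and then (\ref{sand}) to $G_u$:
\begin{align*}
\frac\eps2\{\|u\|^2-\mmse(\nu_u,t)\}&\le K(\nu_u)-K(\nu_{\sqrt tu})\\
&\le d(u)-d(\sqrt tu)+o(\Psi)\le\frac\eps2\{\|u\|^2-b(u)\}+o(\Psi).
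\end{align*}
Hence $\mmse(\nu_{\sqrt tu})=t\,\mmse(\nu_u,t)\ge(1-\eps)^2\Psi-o(\Psi)$.

{\em Case 3: $\Psi=U(\theta,\ln q)\to\infty$}. Take $u\preceq\theta$ with $d(u)\le\ln q$ and $(1-\eps)\Psi\le\|u\|^2\le\Psi$. Let $\Lambda$ be the likelihood ratio of $\nu_u*\cN_n(0,I_n)$ to pure noise. By symmetry,
$$K(\nu_{u,q})=E\ln\Big\{\frac1q\Big(\Lambda(u+z_1)+\sum_{l=2}^q\Lambda(z_l)\Big)\Big\}.$$
Jensen's inequality over $z_2,\dots,z_q$ bounds this by $\ln2+E(\ln\Lambda(u+z_1)-\ln q)_+$. The variable $\ln\Lambda(u+z_1)$ has mean $K(\nu_u)$. Its variance is at most $\|u\|^2$, because $\nabla\ln\Lambda$ is a posterior mean and so has norm at most $\|u\|$. By Lemma \ref{l:perm},
$$K(\nu_{u,q})\le\ln2+\|u\|+1+2\|u\|^{4/3}=o(\Psi).$$
Now (\ref{bayes}) gives $\mmse(\nu_{\sqrt tu,q})\ge(1-\eps)^2\Psi-o(\Psi)$.

Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

We combine these priors by the independent-blocks construction used for sparse vectors (see Johnstone, 2019, Chapter 8). Fix $M\in\cM$ and $\eps\in(0,1)$, and keep the notation $\Psi_j$, $\rho$, $k_1$ from the proof of Theorem \ref{th:up}. Put
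$$q_j=1+\lfloor\eps m/k_1\rfloor\quad(j\le k_1),\qquad q_j=1\quad(j>k_1),\qquad \psi_j=\Psi(\mu_j,\ln q_j).$$
Discard $\lfloor\eps m\rfloor$ indices with the smallest $\psi_j$. The remaining indices carry at least a fraction $1-\eps$ of $\sum_j\psi_j$. Their $q_j$ sum to at most
$$m-\lfloor\eps m\rfloor+\sum_{j\le k_1}(q_j-1)\le m .$$
We can therefore assign to each remaining $j$ its own block of $q_j$ columns. Place independent priors $\nu_{u_j,q_j}$ on the blocks, with $u_j\preceq\mu_j$ chosen by Lemma \ref{l:block}, and set the unused columns to zero.

By regularity this prior is supported in $\cM$. Bayes risks add over independent blocks, so
$$R(\cM)\ge(1-\eps-o(1))\sum_{j=1}^m\psi_j .$$
For $j>k_1$, (\ref{weak}) gives $\psi_j\ge(1-o(1))\|\mu_j\|^2\ge(1-o(1))\Psi_j$. For $j\le k_1$ we have $\ln(m/j)\le\ln q_j+\ln\{k_1/(\eps j)\}$. Since $\sum_{j\le k_1}\ln(k_1/j)\le k_1$, (\ref{st2}) yields
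$$
\sum_{j\le k_1}\psi_j\ge(1-\eps)\sum_{j\le k_1}\Psi_j-\frac{2k_1}\eps\Big(1+\ln\frac1\eps\Big).
$$
The last term is $o(\rho)$ by (\ref{kk}). All these estimates are uniform and $\eps$ is arbitrary, so the lower bound in (\ref{exact}) follows.

If $\sup_\cM\rho\ge1$, the upper bound in (\ref{exact}) follows from Theorem \ref{th:up}. Otherwise (\ref{weak}) shows that every $M\in\cM$ has $k_1=0$ and $\|M\|^2\le(1+o(1))\rho(M)$, so the zero estimator gives the bound. Finally, (\ref{adapt}) follows from Theorem \ref{th:up} and the lower bound, after enlarging $\eps_n$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{th:group}}
Since $d(u)=0$ only for $u=0$, we have $\Psi(\theta,0)=B(\theta)$. Theorem \ref{th:main} with $m=1$ thus gives
\begin{equation}\label{single}
R(\Theta)\sim\sup_{\theta\in\Theta}B(\theta),
\end{equation}
uniformly over regular $\Theta$. This proves the second equivalence.

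The class $\cM=\cM(\Theta_1,\dots,\Theta_{m_0})$ is regular, and the nonzero columns of its members have ranks at most $m_0$ in (\ref{rho}). Monotonicity in $L$, inequality (\ref{st2}) and $\sum_{j\le m_0}\ln(m_0/j)\le m_0$ give
$$
\sum_{j=1}^{m_0}\Psi(\Theta_j,L)\le\sup_{\cM}\rho\le\frac1{1-\eps}\Big\{\sum_{j=1}^{m_0}\Psi(\Theta_j,L)+\frac{2m_0}\eps\Big\}.
$$
If $m_0^{-1}\sum_jR(\Theta_j)\to\infty$, the term $2m_0/\eps$ is negligible, and (\ref{exact}) gives the first equivalence.

It remains to consider subsequences along which all $\Theta_j=\Theta$ and $R(\Theta)$ is bounded. By (\ref{single}) and (\ref{weak}), all $\theta\in\Theta$ then have $\|\theta\|^2\le\ln n$. Hence $\Psi(\theta,L')\sim\|\theta\|^2$ uniformly in $L'\ge0$, and again $\sup_\cM\rho\sim m_0\Psi(\Theta,L)$.

The last assertion of the theorem follows from (\ref{adapt}). \hfill$\Box$

\subsection*{Proofs of Corollaries \ref{cor:sp} and \ref{cor:de}}
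{\em Corollary \ref{cor:sp}}. By (\ref{single}) and Lemma \ref{l:B}(a), every sequence of nonzero $\theta\in\Theta$ is sparse. Put $\psi=\min\{\|\theta\|^2,S+2L\}$, in the notation of Lemma \ref{l:sp}. To prove (\ref{sp}) it suffices to show that $\Psi(\theta,L)\sim\psi$.

We have $B(\theta)\sim S\le\psi$. If $u\preceq\theta$ and $d(u)\le L$, then by (\ref{dsp}),
$$\|u\|^2\le S+\sum_i(u_i^2-\lambda^2)_+\le S+2L+o(\|u\|^2+S).$$
Thus $\Psi(\theta,L)\le(1+o(1))\psi$. Conversely, choose $u$ with $\|u\|^2=\psi$ on the segment joining $u^\circ$ to $(|\theta_i|)_i$. Then $\sum_i(u_i^2-\lambda^2)_+=\psi-S\le2L$. So $d(u)\le L+o(\psi)$, and (\ref{st1}) gives the matching lower bound.

On any of the balls with $\eta\to0$ we have $\sum_i\min(\theta_i^2,1)=o(n)$ uniformly. By (\ref{dense}) they contain no dense sequence, so $R(\Theta)=o(n)$ by Lemma \ref{l:sp} and (\ref{single}). In (\ref{sp}) we may replace $S$ by $B$, which is monotone under $\preceq$. The upper bound in (\ref{sp2}) is then immediate from (\ref{single}). For the lower bound we consider each type of ball.

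{\em Case 1: $l_0[\eta]$}. Multiply a near-maximizer of $B$ by a large constant.

{\em Case 2: $m_p[\eta]$}. The vector $\theta_i=ri^{-1/p}$ maximizes both $B$ and the norm. For $p<2$ its squared norm is asymptotic to $\zeta(2/p)r^2$.

{\em Case 3: $l_p[\eta]$, $p\ge2$}. The vector $(\eta,\dots,\eta)$ maximizes the norm and has $S(\theta)=\|\theta\|^2$.

{\em Case 4: $l_p[\eta]$, $0<p<2$}. Here $\sup_\Theta\|\theta\|^2=r^2$. If $r^2\le\ln n$, apply (\ref{weak}). If $r^2/\ln n\to\infty$, then $R=R(\Theta)=o(r^2)$ by (\ref{DJ}). Along a subsequence with $L/R\to\infty$, use the vector $(r,0,\dots,0)$. Along one with $L=O(R)$, put $x=(R+2L)^{1/2}=o(r)$. By (\ref{DJ}) and (\ref{single}), there is $\theta'$ with $\sum_i|\theta'_i|^p\le r^p-x^p$ and $B(\theta')\sim R$. Replace its first entry by $\max(|\theta_1'|,x)$. The new vector $\theta$ lies in $\Theta$, and satisfies $\|\theta\|^2\ge R+2L$ and $B(\theta)\ge(1-o(1))R$. \hfill$\Box$

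\medskip\noindent
{\em Corollary \ref{cor:de}}. If $\|u\|^2=nx$, the best linear rule gives $\mmse(G_u,t)\le x/(1+tx)$. By (\ref{immse}),
$$b(u)\le\frac{nx}{1+x},\qquad d(u)\ge\frac n2\{x-\ln(1+x)\}.$$
This proves the upper bound.

For a fixed finite $x\in(0,\eta^2]$, let $u$ be the vector of normal quantiles of orders $i/(n+1)$, rescaled so that $\|u\|^2=nx$. Then $G_u\to\cN(0,x)$. By weak continuity of the Bayes risk and dominated convergence in (\ref{immse}), both displayed inequalities become asymptotic equalities. In particular $\sup_\Theta B\sim n/(1+\eta^{-2})$.

Pass to a subsequence with $L/n\to c\in[0,\infty]$. Every such $x$ with $x<v(c)$ eventually satisfies $d(u)\le L$. This gives the lower bound unless $\eta=c=\infty$. In that case $d(u)\le\|u\|^2/2$ shows that $U(\R^n,L)\ge2L\sim nv(L/n)$. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{} Abramovich, F., Benjamini, Y., Donoho, D.L. \& Johnstone, I.M. (2006). Adapting to unknown sparsity by controlling the false discovery rate. {\em Ann. Statist.} {\bf 34}, 584--653.
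\bibitem{AG13} Abramovich, F. \& Grinshtein, V. (2013). Estimation of a sparse group of sparse vectors. {\em Biometrika} {\bf 100}, 355--370. arXiv:1104.1771.
\bibitem{BC} Barron, A.R. \& Cover, T.M. (1991). Minimum complexity density estimation. {\em IEEE Trans. Inform. Theory} {\bf 37}, 1034--1054.
\bibitem{Bi} Bickel, P.J. (1981). Minimax estimation of the mean of a normal distribution when the parameter space is restricted. {\em Ann. Statist.} {\bf 9}, 1301--1309.
\bibitem{Br} Brzyski, D., Gossmann, A., Su, W. \& Bogdan, M. (2019). Group SLOPE -- adaptive selection of groups of predictors. {\em J. Amer. Statist. Assoc.} {\bf 114}. arXiv:1610.04960.
\bibitem{Bu} Butucea, C., Mammen, E., Ndaoud, M. \& Tsybakov, A.B. (2023). Variable selection, monotone likelihood ratio and group sparsity. {\em Ann. Statist.} {\bf 51}. arXiv:2112.15042.
\bibitem{CZZ} Cai, T.T., Zhang, A.R. \& Zhou, Y. (2022). Sparse group lasso: optimal sample complexity, convergence rate, and statistical inference. {\em IEEE Trans. Inform. Theory} {\bf 68}, 5975--6002.
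\bibitem{DJa} Donoho, D.L. \& Johnstone, I.M. (1994a). Ideal spatial adaptation by wavelet shrinkage. {\em Biometrika} {\bf 81}, 425--455.
\bibitem{DJb} Donoho, D.L. \& Johnstone, I.M. (1994b). Minimax risk over $l_p$-balls for $l_q$-error. {\em Probab. Theory Related Fields} {\bf 99}, 277--303.
\bibitem{DJHS} Donoho, D.L., Johnstone, I.M., Hoch, J.C. \& Stern, A.S. (1992). Maximum entropy and the nearly black object. {\em J. Roy. Statist. Soc. B} {\bf 54}, 41--81.
\bibitem{DJM} Donoho, D.L., Johnstone, I.M. \& Montanari, A. (2013). Accurate prediction of phase transitions in compressed sensing via a connection to minimax denoising. {\em IEEE Trans. Inform. Theory} {\bf 59}. arXiv:1111.1041.
\bibitem{GR} Greenshtein, E. \& Ritov, Y. (2009). Asymptotic efficiency of simple decisions for the compound decision problem. arXiv:0802.1319.
\bibitem{GSV} Guo, D., Shamai, S. \& Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. {\em IEEE Trans. Inform. Theory} {\bf 51}, 1261--1282.
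\bibitem{HN} Han, Y. \& Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.
\bibitem{JZ09} Jiang, W. \& Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. {\em Ann. Statist.} {\bf 37}, 1647--1684.
\bibitem{JZ13} Jiang, W. \& Zhang, C.-H. (2013). Adaptive threshold estimation by FDR. arXiv:1312.7840.
\bibitem{J94} Johnstone, I.M. (1994). Minimax Bayes, asymptotic minimax and sparse wavelet priors. In {\em Statistical Decision Theory and Related Topics V}. Springer.
\bibitem{J19} Johnstone, I.M. (2019). {\em Gaussian Estimation: Sequence and Wavelet Models}. Book draft.
\bibitem{KT} Klopp, O. \& Tsybakov, A.B. (2015). Estimation of matrices with row sparsity. arXiv:1509.00319.
\bibitem{LZY} Li, Z., Zhang, Y. \& Yin, J. (2022). Minimax rates for high-dimensional double sparse structure over $\ell_u(\ell_q)$-balls. arXiv:2207.11888.
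\bibitem{LH} Liang, Y. \& Han, Y. (2025). Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
\bibitem{Nem} Nemirovski, A. (2000). Topics in non-parametric statistics. In {\em Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}. Springer.
\bibitem{Ney} Neykov, M. (2026). Fast near-optimal estimation over symmetric norm balls. arXiv:2606.01554.
\bibitem{NZ} Niles-Weed, J. \& Zadik, I. (2020). The all-or-nothing phenomenon in sparse tensor PCA. arXiv:2007.11138.
\bibitem{RXZ} Reeves, G., Xu, J. \& Zadik, I. (2019). The all-or-nothing phenomenon in sparse linear regression. arXiv:1903.05046.
\bibitem{Ro} Robbins, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. {\em Proc. Second Berkeley Symp. Math. Statist. Probab.}
\bibitem{Z12} Zhang, C.-H. (2012). Minimax $\ell_q$ risk in $\ell_p$ balls. {\em IMS Collections} {\bf 8}. doi:10.1214/11-IMSCOLL806.
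\bibitem{ZLLY} Zhang, Y., Li, Z., Liu, S. \& Yin, J. (2024). A minimax optimal approach to high-dimensional double sparse linear regression. {\em J. Mach. Learn. Res.} {\bf 25}, 1--66.
\end{thebibliography}
\end{document}
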